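\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}

\newcommand{\CC}{\mathcal C}
\newcommand{\CM}{\mathcal M}
\newcommand{\CR}{\mathcal R}
\newcommand{\tens}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\triangleright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\begin{center}
{\LARGE A SHORT CONSTRUCTION OF THE\\[4pt] QUASI-HOPF QUANTUM DOUBLE}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract}
We give a short proof of Majid's theorem that a finite-dimensional quasi-Hopf
algebra $H$ has a quantum double: a quasitriangular quasi-Hopf algebra on
$H^*\tens H$, containing $H$, whose modules form the double category of
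$H$-modules. We adjoin an $R$-matrix to $H$ and find the regular representation
of the resulting algebra from one factorisation lemma. No product has to be
checked for associativity, and the Drinfeld twist, Hopf modules and monads are
not needed. The twisted double of a finite group serves as an example.

\medskip
\noindent Keywords: quantum double -- quasi-Hopf algebra -- half-braiding --
regular representation.
\end{quote}

\section{Introduction}

Drinfeld's double \cite{Dri} embeds a finite-dimensional Hopf algebra $H$ in a
quasitriangular one built on $H^*\tens H$. Majid \cite[Corollary~3.1]{Ma:dou}
extended this to the quasi-Hopf algebras of \cite{Dri:qua}, by asking that the
modules of $D(H)$ form the double, or centre, of the category of $H$-modules.
This note gives a short proof of his theorem, which is Corollary~\ref{main}
below.

The difficult point is that $D(H)$ lives on $H^*\tens H$. In \cite{Ma:dou} the
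algebra comes from a reconstruction theorem \cite{Ma:tan} and its underlying
space is taken to be evident. An argument is needed, since the identification
proposed there can fail (Proposition~\ref{counter}). Hausser and Nill
\cite{HN:dia,HN:dou} supplied one. They define a product on $H^*\tens H$, prove
it associative, and obtain the antipode from identities involving the Drinfeld
twist. Schauenburg \cite{Sch} derives the double from a structure theorem for
Hopf modules. The shortest route that we know in the literature goes through
the monad $Z(V)=\int^X X^*\tens V\tens X$ of Day and Street \cite{DS}, studied
further by Brugui\`eres and Virelizier \cite{BV}. There one builds a product
$Z^2\to Z$ on an iterated coend, proves the monad laws, and identifies
$Z$-modules with objects of the centre. One must then turn the monad into an
algebra and apply reconstruction.

We avoid constructing a product at all. In Section~2 we define an algebra $D$
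by generators and relations, so that it is associative and has the right
modules by definition. Its size is found in Section~3, using a single
$H$-module $P$ on $H^*\tens H$ and a family of maps
$u_X:H\tens X\to X\tens P$ which can be cancelled from equations. The rule
$\sigma_Y\circ u_X=u_{X\tens Y}$ and three one-line cancellations show that $P$
is a $D$-module and is the regular one. This replaces all the steps involving
the monad.

The saving comes from this arrangement, and the ingredients have precedents.
The universal property of $D(H)$ and the bijection (\ref{mu}) are, up to
conventions, results of Hausser and Nill \cite[Theorem~A]{HN:dou}; we take the
first as a definition and deduce the second. The module $P$ is the coend $Z(H)$
of \cite{DS,BV}. Our way of braiding it is dual to the one that Sak\'alo\v s
\cite[Section~6]{Sak} applies to an end, in his work on the structure theorem
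for Hopf bimodules. Letting a presented algebra act on its expected normal
forms is van der Waerden's device \cite{vdW}. Lemmas~\ref{nat} and~\ref{dual}
are standard, cf.\ \cite{Ma:dou,Ma:rep,BV}, and reading structure maps off the
regular module is the elementary case of the method of \cite{Ma:tan}. All of
these steps are proved below.

\subsection*{Preliminaries}

Let $k$ be any field. Throughout, $(H,\Delta,\eps,\phi,S,\alpha,\beta)$ is a
finite-dimensional quasi-Hopf algebra \cite{Dri:qua}. Thus $\Delta$ and its
counit $\eps$ are algebra maps,
$\phi=\phi^{(1)}\tens\phi^{(2)}\tens\phi^{(3)}$ is an invertible counital
3-cocycle conjugating $(\Delta\tens\id)\Delta$ into $(\id\tens\Delta)\Delta$,
and $S$ is an algebra anti-automorphism with
\begin{gather}
(Sh_{(1)})\alpha h_{(2)}=\eps(h)\alpha,\qquad
h_{(1)}\beta Sh_{(2)}=\eps(h)\beta,\label{ant1}\\
\phi^{(1)}\beta(S\phi^{(2)})\alpha\phi^{(3)}=1,\qquad
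(S\phi^{-(1)})\alpha\phi^{-(2)}\beta S\phi^{-(3)}=1.\label{ant2}
\end{gather}
Sums are understood, and the $\phi^{-(j)}$ are the legs of $\phi^{-1}$.
Bijectivity of $S$ is assumed in \cite{Ma:dou} too, and is automatic in finite
dimensions \cite{BC}. Any other antipode of a quasi-Hopf algebra has the form
\begin{equation}\label{gauge}
(wS(\ )w^{-1},\ w\alpha,\ \beta w^{-1})
\end{equation}
with $w$ invertible \cite[Proposition~1.1]{Dri:qua}. By (\ref{ant2}) we have
$\eps(\alpha)\ne0$, and we rescale $\alpha,\beta$ so that $\eps(\alpha)=1$.

A quasitriangular structure is an invertible element $\CR$ of the tensor square
such that, for all $h$,
\begin{gather}
\Delta^{\rm op}(h)\CR=\CR\Delta(h),\qquad (\id\tens\eps)\CR=1,\qquad
(\id\tens\Delta)\CR=\phi_{231}^{-1}\CR_{13}\phi_{213}\CR_{12}\phi^{-1},
\label{rel}\\
(\Delta\tens\id)\CR=\phi_{312}\CR_{13}\phi_{132}^{-1}\CR_{23}\phi.\label{cop}
\end{gather}
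The subscripts list the positions taken by the successive legs.

Let $\CC={}_H\CM$ be the monoidal category of all left $H$-modules, whose
associator $\Phi$ is the action of $\phi$. In composites of morphisms we omit
identity factors and, by the coherence theorem \cite{Mac}, associators. For a
finite-dimensional module $V$, the dual space $V^*$ is a module by
$\langle h\la\xi,v\rangle=\langle\xi,Sh\la v\rangle$. With $\{v_j\},\{v^j\}$
dual bases, put
\[
\ev(\xi\tens v)=\langle\xi,\alpha\la v\rangle,\qquad
\coev(1)=\sum_j\beta\la v_j\tens v^j.
\]
Then (\ref{ant1}) says that these are morphisms, and (\ref{ant2}) gives the
zigzag identities: $V\to V\tens V^*\tens V\to V$ and
$V^*\to V^*\tens V\tens V^*\to V^*$ are identity maps. Hence, for all modules
$A,W$,
\begin{equation}\label{adj}
\Hom_H(A,V\tens W)\cong\Hom_H(V^*\tens A,W),\qquad t\mapsto\ev\circ t.
\end{equation}
The transpose of a morphism $g$ obeys $\ev\circ g^*=\ev\circ g$, so that
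$g^*=\ev\circ g\circ\coev$.

By a {\em half-braiding} on $V\in\CC$ we mean a family of morphisms
$\lambda_X:V\tens X\to X\tens V$, natural in $X\in\CC$, with
\begin{equation}\label{half}
\lambda_k=\id,\qquad \lambda_{X\tens Y}=\lambda_Y\circ\lambda_X.
\end{equation}
The double category $\CC^\circ$ consists of modules with an invertible
half-braiding, and module maps commuting with the half-braidings. As for any
monoidal category, it is braided monoidal \cite{Ma:rep,JS}: the module
$V\tens W$ carries $\lambda^V_X\circ\lambda^W_X$, the associator is $\Phi$, and
the braiding is $\Psi_{V,W}=\lambda^V_W$.

\section{The double category as a category of modules}

We write $r_a$ for right multiplication by $a$. It is an endomorphism of the
left regular module.

\begin{lemma}\label{nat}
Let $F,F':\CC\to\CC$ be functors of the form $X\mapsto A\tens X\tens B$. Then
$t\mapsto t_H$ is a bijection from natural transformations $F\to F'$ to
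morphisms $F(H)\to F'(H)$ commuting with all $r_a$. If $t_H$ is invertible,
then so is every $t_X$.
\end{lemma}

\begin{proof}
The $r_a$ make $F(H)$ a bimodule with $F(X)=F(H)\tens_HX$, and likewise for
$F'$. Naturality along the maps $H\to X$, $h\mapsto h\la x$, shows that $t_H$
is a bimodule map and that $t_X=t_H\tens_H\id_X$. Conversely, this formula
extends any bimodule map to a natural transformation.
\end{proof}

\begin{lemma}\label{dual}
Every half-braiding $\lambda$ on a module $V$ is invertible. If $V$ is
finite-dimensional, then $V^*$ has a half-braiding $\lambda'$ for which $\ev$
and $\coev$ are morphisms of $\CC^\circ$.
\end{lemma}

\begin{proof}
For finite-dimensional $X$, let
$\theta=\ev\circ\lambda_X\circ\coev:X^*\tens V\to V\tens X^*$. Naturality along
$\ev$ and $\coev$, together with (\ref{half}), gives
\[
\ev\circ\lambda_X\circ\lambda_{X^*}=\ev\quad\hbox{on }V\tens X^*\tens X,\qquad
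\lambda_{X^*}\circ\lambda_X\circ\coev=\coev\quad\hbox{on }V.
\]
These reduce $\theta\circ\lambda_{X^*}$ and $\lambda_{X^*}\circ\theta$ to
zigzags, so $\lambda_{X^*}$ is invertible. Since $S$ is bijective, the regular
module has the form $X^*$, and Lemma~\ref{nat} applies.

For finite-dimensional $V$, let
$\lambda'_X=\ev\circ\lambda_X^{-1}\circ\coev:V^*\tens X\to X\tens V^*$. This is
natural in $X$. The zigzag identities give $\lambda'_k=\id$ and
\begin{equation}\label{slide}
\ev\circ\lambda'_X=\ev\circ\lambda_X^{-1}\quad\hbox{on }V^*\tens X\tens V,
\qquad
\lambda'_X\circ\coev=\lambda_X^{-1}\circ\coev\quad\hbox{on }X.
\end{equation}
Cancelling one zigzag also gives
$\lambda'_Y\circ\lambda'_X
=\ev\circ\lambda_X^{-1}\circ\lambda_Y^{-1}\circ\coev=\lambda'_{X\tens Y}$.
So $\lambda'$ is a half-braiding. Moving $\lambda_X^{-1}$ to the other side in
(\ref{slide}) shows that $\ev$ and $\coev$ commute with the half-braidings.
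\end{proof}

Let $\{e_i\}$ and $\{f^i\}$ be dual bases of $H$ and $H^*$. We define $D$ to be
the algebra generated by the algebra $H$ and the vector space $H^*$, subject to
the relations (\ref{rel}) for $h\in H$ and
\[
\CR=\sum_i f^i\tens e_i\in D\tens H.
\]
These are equations in $D\tens H$, $D$ and $D\tens H\tens H$, imposed
coefficient by coefficient. Let $\iota:H\to D$ be the canonical algebra map,
which we omit from formulae for elements. We do not yet know that it is
injective.

\begin{propos}\label{mod}
A $D$-module is the same thing as an object $(V,\lambda)$ of $\CC^\circ$, by
\begin{equation}\label{act}
\lambda_X(v\tens x)=\sum_i e_i\la x\tens f^i\la v.
\end{equation}
Moreover, $D$ is a quasitriangular quasi-bialgebra with associator $\phi$ and
quasitriangular structure $\CR$, the map $\iota$ respects coproducts and
counits, and ${}_D\CM=\CC^\circ$ as braided monoidal categories.
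\end{propos}

\begin{proof}
By Lemma~\ref{nat}, a natural transformation $V\tens X\to X\tens V$ has the
form (\ref{act}) for unique linear operators $f^i$ on $V$, read off from
$\lambda_H(v\tens1)$. For arbitrary operators, (\ref{act}) is a natural family
of linear maps. The three equations (\ref{rel}), acting on $V\tens X$, $V$ and
$V\tens X\tens Y$, say respectively that $\lambda_X$ is $H$-linear, that
$\lambda_k=\id$, and that
\[
\lambda_{X\tens Y}=\Phi^{-1}_{X,Y,V}\circ\lambda_Y\circ\Phi_{X,V,Y}\circ
\lambda_X\circ\Phi^{-1}_{V,X,Y}.
\]
As $X=Y=H$ is allowed, $\lambda$ is a half-braiding exactly when the relations
of $D$ hold on $V$. It is then invertible by Lemma~\ref{dual}. An $H$-linear
map commutes with half-braidings exactly when it commutes with the $f^i$. Hence
${}_D\CM=\CC^\circ$.

In particular $k$ and $D\tens D$ are $D$-modules. Let $\eps(d)$ be the action
of $d$ on $k$, and put $\Delta(d)=d\la(1\tens1)$. Tensoring the morphisms
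$D\to V$, $1\mapsto v$, and $D\to W$, $1\mapsto w$, shows that $d$ acts on
every $v\tens w\in V\tens W$ as $\Delta(d)$. So $\Delta$ and $\eps$ are algebra
maps compatible with $\iota$, and $k\tens D=D=D\tens k$ gives the counit law.
Quasi-coassociativity says that $\Phi_{D,D,D}$ is $D$-linear, and the axioms on
$\phi$ alone already hold in $H$.

By (\ref{act}), $\Psi$ is the action of $\CR$ followed by the flip. Since
$\Psi_{D,D}$ is bijective and $D$-linear, $\CR$ is invertible in $D\tens D$ and
$\Delta^{\rm op}(d)\CR=\CR\Delta(d)$ for all $d\in D$. The rest of (\ref{rel})
holds by definition. Finally, (\ref{cop}) is the rule
$\lambda^{V\tens W}_X=\lambda^V_X\circ\lambda^W_X$ for $V=W=X=D$, with its
associators restored.
\end{proof}

The map $v\mapsto\sum_ie_i\tens f^i\la v$ is the quasi-coaction by which
\cite[Proposition~2.2]{Ma:dou} describes $\CC^\circ$, and the relations
(\ref{rel}) are the three conditions imposed there.

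\section{The double on $H^*\tens H$}

We now find the regular representation of $D$. The regular $H$-module plays two
roles, so we write $L$ for a second copy of it.

\begin{lemma}\label{fact}
There is an $H$-module $P$ on the vector space $H^*\tens H$, with a natural
transformation $u_X:L\tens X\to X\tens P$, having the following property. For
all $Y,W\in\CC$, every family of morphisms $t_X:L\tens X\tens Y\to X\tens W$
natural in $X$ has the form
\[
t_X=g\circ u_X
\]
for exactly one morphism $g:P\tens Y\to W$.
\end{lemma}

\begin{proof}
Let $\pi:H^*\tens(L\tens H)\to P$ be the quotient by the span of the elements
\[
f\tens h\tens xa-r_a^*f\tens h\tens x .
\]
This span is a submodule because $r_a$ and $r_a^*$ are morphisms. The linear
map $f\tens h\mapsto\pi(f\tens h\tens1)$ identifies $H^*\tens H$ with $P$; its
inverse is induced by $f\tens h\tens x\mapsto r_x^*f\tens h$.

By Lemma~\ref{nat}, a family $t$ amounts to a morphism $t_H$ with
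$t_H\circ r_a=r_a\circ t_H$ for all $a$. By (\ref{adj}), this amounts to a
morphism
\[
\hat t=\ev\circ t_H:\ H^*\tens L\tens H\tens Y\to W
\qquad\hbox{with}\qquad \hat t\circ r_a=\hat t\circ r_a^* .
\]
The last condition says that $\hat t=g\circ\pi$ for a unique
$g:P\tens Y\to W$. Taking $Y=k$ and $W=P$, define $u$ by $\hat u=\pi$. For any
$g$, the family $g\circ u_X$ then corresponds to $g\circ\pi$, as required.
\end{proof}

We refer to the uniqueness of $g$ as {\em cancelling} $u$.

\begin{propos}\label{basis}
The linear map $\mu:H^*\tens H\to D$ given by
\begin{equation}\label{mu}
\mu(f\tens h)=\sum_i\langle f,(S\phi^{-(1)})\alpha\phi^{-(2)}e_i\rangle\,
\phi^{-(3)}f^ih
\end{equation}
is bijective, and $\mu(\eps\tens h)=\iota(h)$.
\end{propos}

\begin{proof}
Let $\lambda$ be the half-braiding of the regular $D$-module, and view $\iota$
as a morphism $L\to D$ in $\CC$. By Lemma~\ref{fact} there are unique morphisms
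$\sigma_Y:P\tens Y\to Y\tens P$ and $\mu:P\to D$ with
\[
\sigma_Y\circ u_X=u_{X\tens Y},\qquad \mu\circ u_X=\lambda_X\circ\iota .
\]
The second equation gives $\mu\circ\pi=\ev\circ\lambda_H\circ\iota$. On
$f\tens(h\tens1)$, with the one associator restored, this is (\ref{mu}). For
$f=\eps$ it reduces to $\iota(h)$, because $\phi$ is counital and
$(\id\tens\eps)\CR=1$.

Cancelling $u$ shows that $\sigma_k=\id$ and that $\sigma$ inherits naturality
from $u$. Cancelling $u$ in
\[
\sigma_Z\circ\sigma_Y\circ u_X=\sigma_Z\circ u_{X\tens Y}
=u_{X\tens Y\tens Z}=\sigma_{Y\tens Z}\circ u_X
\]
then shows that $\sigma$ is a half-braiding. Thus $P$ is a $D$-module. Let
$\nu:D\to P$ be the $D$-linear map $d\mapsto d\la u_k(1)$, so that
$\nu\circ\iota=u_k$. We have
\begin{gather*}
\nu\circ\mu\circ u_X=\nu\circ\lambda_X\circ\iota
=\sigma_X\circ\nu\circ\iota=\sigma_X\circ u_k=u_X,\\
\mu\circ\sigma_Y\circ u_X=\mu\circ u_{X\tens Y}
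=\lambda_Y\circ\lambda_X\circ\iota=\lambda_Y\circ\mu\circ u_X .
\end{gather*}
Cancelling $u$, the first line gives $\nu\circ\mu=\id$, and the second shows
that $\mu$ is $D$-linear. Since $\mu\circ u_k=\iota$, the $D$-linear map
$\mu\circ\nu$ fixes $1$, so it too is the identity.
\end{proof}

\begin{corol}[Majid's theorem]\label{main}
Let $H$ be a finite-dimensional quasi-Hopf algebra. There is a quasitriangular
quasi-Hopf algebra $D(H)$ such that ${}_{D(H)}\CM=({}_H\CM)^\circ$ as braided
monoidal categories, with the same underlying vector spaces. It is built on
$H^*\tens H$ and contains $H=\eps\tens H$ as a sub-quasi-Hopf algebra. The
first property determines $D(H)$ up to isomorphism, with the usual freedom
(\ref{gauge}) in the antipode, and exactly one antipode extends that of $H$.
\end{corol}

\begin{proof}
Take $D(H)=D$. By Propositions~\ref{mod} and~\ref{basis}, only the antipode and
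uniqueness remain.

Since $D$ is finite-dimensional, Lemma~\ref{dual} makes $D^*$ a $D$-module with
$\ev$ and $\coev$ $D$-linear. Hence $r_a^*=\ev\circ r_a\circ\coev$ is
$D$-linear for all $a\in D$. The transpose of the action of $d$ on $D^*$
therefore commutes with right multiplications, so it is left multiplication by
an element $S_Dd$:
\[
\langle d\la\xi,v\rangle=\langle\xi,(S_Dd)v\rangle .
\]
This defines an anti-algebra map $S_D$ extending $S$. The $D$-linearity of
$\ev$ and $\coev$ is exactly (\ref{ant1}) for $(S_D,\alpha,\beta)$, and
(\ref{ant2}) already holds in $H$.

To see that $S_D$ is bijective, take $V=D$ and $X=H$ in (\ref{slide}), which
gives $\lambda_X^{-1}=\ev\circ\lambda'_X\circ\coev$. The left side is
$x\tens v\mapsto\CR^{-1}(v\tens x)$. On the right side, associators included,
only $H$ acts on $V$ and $X$, while $D$ acts on $V^*$. So it is a sum of maps
$x\tens v\mapsto a(S_Dd)bv\tens cx$ with $a,b,c\in H=S(H)$ and $d\in D$. Thus
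$\CR^{-1}$ lies in the finite-dimensional algebra $S_D(D)\tens H$, and so does
$\CR$, being a polynomial in $\CR^{-1}$. Hence $S_D(D)$ contains all the
generators, and $S_D$ is onto and therefore bijective.

For uniqueness, any algebra is the algebra of natural endomorphisms of the
forgetful functor on its modules. A second solution is thus isomorphic to $D$
compatibly with the action on every object. The isomorphism preserves
$\eps,\Delta,\phi,\CR$, since these are read off from the unit object and from
the tensor products, associator and braiding of regular modules. Finally, if
the change (\ref{gauge}) of $(S_D,\alpha,\beta)$ still extends
$(S,\alpha,\beta)$, then $w$ commutes with $H$ and $w\alpha=\alpha$.
Multiplying the second equation of (\ref{ant2}) on the left by $w$ gives $w=1$.
\end{proof}

This completes the proof. The product of $D(H)$ is specified by (\ref{rel}),
and the coproduct of the generators $f^i$ by (\ref{cop}). For a Hopf algebra,
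(\ref{mu}) becomes $f\tens h\mapsto fh$ and we have Drinfeld's double.

As a first example, let $G$ be a finite group and $\phi$ a normalised
3-cocycle with values in $k^\times$. Let $H$ be the algebra of functions on $G$
with its usual $\Delta,\eps,S$, with associator $\phi$, and with $\alpha=1$ and
$\beta(x)=\phi(x,x^{-1},x)^{-1}$. Write $\CR=\sum_x\bar x\tens\delta_x$.

\begin{propos}[cf.\ \cite{Ma:dou}]
In this case $D(H)$ is the twisted double of \cite{DPR}. It has basis
$\{\bar x\delta_s\}_{x,s\in G}$, with $\bar e=1$,
$\delta_s\bar x=\bar x\delta_{xsx^{-1}}$ and
\begin{gather*}
\bar y\,\bar x\,\delta_s=
\frac{\phi(x,y,y^{-1}x^{-1}sxy)\,\phi(s,x,y)}{\phi(x,x^{-1}sx,y)}\
\overline{xy}\,\delta_s,\\
\Delta\bar x=\sum_{a,b}
\frac{\phi(x,x^{-1}ax,x^{-1}bx)\,\phi(a,b,x)}{\phi(a,x,x^{-1}bx)}\
\bar x\delta_a\tens\bar x\delta_b .
\end{gather*}
\end{propos}

\begin{proof}
The formulae are (\ref{rel}) and (\ref{cop}) with the legs in $H$ evaluated at
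group elements. They show that the $|G|^2$ elements $\bar x\delta_s$ span
$D(H)$, so these form a basis by Proposition~\ref{basis}.
\end{proof}

Here, as for Hopf algebras, the plain products $fh$ span the double. The proof
in \cite{Ma:dou} lets $f\tens h$ act as $fh$ for every $H$. Our second example
shows that the extra factors in (\ref{mu}) cannot be dropped in general. Recall
from \cite{Dri:qua} that twisting by an invertible counital $F$ gives a
quasi-Hopf algebra with coproduct $F\Delta(\ )F^{-1}$, and that the action of
$F$ identifies the old and new monoidal structures on modules.

\begin{propos}\label{counter}
Let $s,t$ be distinct transpositions in $S_3$, and let $H$ be the twist of the
group algebra $\mathbb QS_3$ by $F=1\tens1-(1-s)\tens(1-t)$. Then the products
$fh$, with $f\in H^*$ and $h\in H$, do not span $D(H)$.
\end{propos}

\begin{proof}
The element $F$ is counital, with inverse $1\tens1-\frac13(1-s)\tens(1-t)$. Let
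$V=\mathbb QS_3$ with the conjugation action. Before twisting it has the
half-braiding $\lambda_X(g\tens x)=g\la x\tens g$, so afterwards it has the
half-braiding $F\lambda F^{-1}$, with the same subobjects. The vector
$v=\sum_gg$ is $H$-invariant. It generates $V$ over $D(H)$, because
$\lambda_H(v\tens1)=\sum_gg\tens g$. If the $fh$ spanned $D(H)$, the vectors
$f^i\la v$ would therefore span $V$. By (\ref{act}),
\[
\sum_ie_i\tens f^i\la v=\sum_g\bigl(g\tens g-(1-s)g\tens(g-tgt)\bigr).
\]
Pair the second factor with $z\in V$, taking the group elements to be
orthonormal. The result is $z-(1-s)(z-tzt)$. For $z=1+t-s-st$ we have
$z-tzt=sts+ts-s-st$, and $1-s$ times this is $z$. So this nonzero $z$ is
orthogonal to every $f^i\la v$, a contradiction.
\end{proof}

We end with a remark on the ground ring. The proof of Corollary~\ref{main} used
finite dimension in three ways: dual bases exist, an invertible element is a
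polynomial in its inverse, and a surjective endomorphism is bijective. All
three hold for finitely generated projective modules over a commutative ring,
the last two by the Cayley--Hamilton theorem. The same proof therefore applies
to a quasi-Hopf algebra with bijective antipode which is finitely generated and
projective over any commutative ring.

\begin{thebibliography}{99}

\bibitem{Dri}
V.G. Drinfeld. Quantum groups. In {\em Proceedings of the ICM (Berkeley,
1986)}, pages 798--820. AMS, 1987.

\bibitem{Ma:dou}
S. Majid. Quantum double for quasi-Hopf algebras. {\em Lett. Math. Phys.},
45:1--9, 1998. arXiv:q-alg/9701002.

\bibitem{Dri:qua}
V.G. Drinfeld. Quasi-Hopf algebras. {\em Leningrad Math. J.}, 1:1419--1457,
1990.

\bibitem{Ma:tan}
S. Majid. Tannaka--Krein theorem for quasi-Hopf algebras and other results.
{\em Contemp. Math.}, 134:219--232, 1992.

\bibitem{HN:dia}
F. Hausser and F. Nill. Diagonal crossed products by duals of quasi-quantum
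groups. {\em Rev. Math. Phys.}, 11:553--629, 1999.

\bibitem{HN:dou}
F. Hausser and F. Nill. Doubles of quasi-quantum groups. {\em Commun. Math.
Phys.}, 199:547--589, 1999. arXiv:q-alg/9708023.

\bibitem{Sch}
P. Schauenburg. Hopf modules and the double of a quasi-Hopf algebra.
{\em Trans. Amer. Math. Soc.}, 354:3349--3378, 2002.

\bibitem{DS}
B. Day and R. Street. Centres of monoidal categories of functors.
{\em Contemp. Math.}, 431:187--202, 2007.

\bibitem{BV}
A. Brugui\`eres and A. Virelizier. The double of a Hopf monad.
arXiv:0812.2443, 2008.

\bibitem{Sak}
\v S. Sak\'alo\v s. On categories associated to a quasi-Hopf algebra.
arXiv:1402.1393, 2014.

\bibitem{vdW}
B.L. van der Waerden. Free products of groups. {\em Amer. J. Math.},
70:527--528, 1948.

\bibitem{Ma:rep}
S. Majid. Representations, duals and quantum doubles of monoidal categories.
{\em Suppl. Rend. Circ. Mat. Palermo, Ser. II}, 26:197--206, 1991.

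\bibitem{BC}
D. Bulacu and S. Caenepeel. Integrals for (dual) quasi-Hopf algebras.
Applications. {\em J. Algebra}, 266:552--583, 2003.

\bibitem{Mac}
S. Mac Lane. {\em Categories for the Working Mathematician}. Springer, 1971.

\bibitem{JS}
A. Joyal and R. Street. Tortile Yang--Baxter operators in tensor categories.
{\em J. Pure Appl. Algebra}, 71:43--51, 1991.

\bibitem{DPR}
R. Dijkgraaf, V. Pasquier and P. Roche. Quasi Hopf algebras, group cohomology
and orbifold models. {\em Nucl. Phys. B Proc. Suppl.}, 18B:60--72, 1990.

\end{thebibliography}

\end{document}
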